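\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\tcY}{\widetilde{\mathcal Y}}
\newcommand{\fc}{\mathfrak c}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fF}{\mathfrak F}\newcommand{\fP}{\mathfrak P}
\newcommand{\sJ}{\mathsf J}\newcommand{\sm}{\mathsf m}
\newcommand{\ii}{\sqrt{-1}}\newcommand{\git}{/\!\!/}\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\Eff}{\mathrm{Eff}}\newcommand{\ev}{\mathrm{ev}}
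\newcommand{\ch}{\mathrm{ch}}\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Res}{\mathrm{Res}}\newcommand{\GW}{\mathrm{GW}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Mirror symmetric Gamma for reductive quotients]{Mirror symmetric Gamma conjecture for reductive GIT quotients via truncated Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX=[V\git_\theta G]$ be a Deligne--Mumford GIT quotient of a vector space by a connected reductive group. We cut off the Fourier transform on the mirror of $V$ at a finite radius and invert it exactly, in every GIT chamber, by Brion's formula. When $\cX$ is semi-positive, compact or not, the cutoff can be removed. This identifies the equivariant central charge of every tautological bundle with a Hori--Vafa oscillatory integral over explicit SYZ cycles. When $\cX$ is any smooth projective quotient, with no positivity assumption, we obtain an exact identity for the central charges of big quantum cohomology, using truncated cycles and a primitive form.
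\end{abstract}

\maketitle

\section{Introduction}

The mirror symmetric Gamma conjecture predicts that the central charge of a vector bundle $E$ on $\cX$ is an oscillatory integral of the mirror superpotential over an integral cycle:
\begin{equation}\label{eqn:conj}
Z_A(E):=\bigl(e^{-t}z^{c_1}z^{\deg}I(-z),\,\hGamma_\cX\Ch(E)\bigr)=\int_{\fP(E)}e^{-W/z}\,\Omega .
\end{equation}
Here $I$ is the $I$-function of $\cX$, $t$ is the K\"ahler parameter and $\hGamma_\cX$ is the Gamma class. Replacing $I$ by the big $J$-function gives the Gromov--Witten central charge $Z_{\GW}(E)$.

Iritani \cite{Ir09} proved \eqref{eqn:conj} for compact weak Fano toric orbifolds, and Fang \cite{Fa} identified the cycles with SYZ duals, equivariantly. Aleshkin, Fang and Wang \cite{AFW} gave a new proof for toric Fano orbifolds by an inverse Fourier transform. For non-abelian quotients the mirror was proposed by Hori and Vafa \cite{HV}, and its branes were studied by Hori and Romo \cite{HR}. The exact non-abelian results known to us concern homogeneous spaces: Grassmannians \cite{BCK,GGI,GI}, flag varieties of type A \cite{TV} and, with Rietsch's mirror, the structure sheaf of $G/P$ \cite{Ch}. Without positivity the $I$-function diverges in general, and the toric mirror isomorphism of \cite{CCIT20} is formal in $z$. See \cite[Section 1.3]{Ir20} for the resulting restrictions and \cite[Conjecture 1.5]{Mi} for a related conjecture.

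In this paper we remove both the toric and the Fano hypothesis of \cite{AFW}. Let $\cX=[V\git_\theta G]$, and let $D_1,\dots,D_r$ be the weights of $V$ under a maximal torus. The mirror is
\[
\tcY_t=\Bigl\{x\in\bC^r:\sum x_iD_i=t\Bigr\},\qquad W=X_1+\dots+X_r,\qquad X_i=e^{x_i}.
\]
If $\cX$ is semi-positive, we prove for the irreducible representation $E_\mu$ of highest weight $\mu$ that
\begin{equation}\label{eqn:intro1}
Z_A(E_\mu)=\prod_{\alpha>0}\frac{\partial_\alpha}{2\pi\ii}\int_{\fP(t-2\pi\ii(\mu+\rho))}e^{-W/z}e^{\langle\nu,x\rangle}\,\Omega
\end{equation}
(Theorem \ref{thm:main-1}). Here $\partial_\alpha$ differentiates $t$ along the root $\alpha$, $\nu$ is the equivariant parameter and $\fP$ is an explicit section of the SYZ fibration. The bundles $E_\mu$ generate the $K$-group, and $\cX$ may be a non-compact orbifold. Formula \eqref{eqn:intro1} needs a genericity condition, which holds for tori and for quivers with indivisible dimension vector. Without it we prove the Weyl-symmetrized formula with improper integrals. For a torus and compact $\cX$ we recover the theorem of \cite{AFW}.

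For a smooth projective quotient in an arbitrary chamber we prove
\begin{equation}\label{eqn:intro2}
Z_{\GW}(E)(\tau,t,z)=Z_B^R\bigl(E;\,\zeta\,e^{-W_y/z}\bigr)
\end{equation}
for all $E$, all small $z>0$ and all points of big quantum cohomology near the large radius limit (Theorem \ref{thm:main-2}). The right side is the Hori--Vafa integral over the cycles truncated at $X_i=R$. The potential $W_y$ is a polynomial deformation of $W$. The amplitude $\zeta$ is a polynomial in $X$ which is independent of $E$ and has a power series asymptotic expansion as $z\to0$.

The Fourier inversion of \cite{AFW} does not extend directly. For the Grassmannian $\mathrm{Gr}(k,n)$ with $n<2k-2$, the integrand $\prod_a\Gamma(u_a)^n/\prod_{a\ne b}\Gamma(u_a-u_b)$ grows exponentially on the contour. Outside the semi-positive chambers, the sum of residues diverges in general. We therefore replace $z^s\Gamma(s)$ by the incomplete Gamma function $\int_0^Re^{-X/z}X^{s-1}dX$. The mirror cycle then becomes a deformed moment polyhedron. After expanding $e^{-W/z}$ in its Taylor series, we integrate each term by Brion's formula and recognize the result as a localization formula on the fixed loci of quasimap spaces. This gives an exact identity in every chamber (Theorem \ref{thm:exact}), from which we derive \eqref{eqn:intro1} and \eqref{eqn:intro2}.

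\begin{remark*}
The relation between Gamma classes and volumes of moment polytopes was used for leading asymptotics in \cite{AGIS}, and Theorem \ref{thm:exact} takes the place of the Higgs--Coulomb correspondence of \cite{AL}. Our abelianization follows Martin \cite{Ma}. Two auxiliary results, Proposition \ref{prop:cone} and Lemma \ref{lem:birkhoff}, adapt the methods of \cite{CG,CCIT09} and of \cite{Ir07,CCIT20} respectively. We include their proofs for completeness.
\end{remark*}

\subsection{Outline}
Section \ref{sec:git} sets up GIT quotients and their central charges, and Section \ref{sec:lg} defines the mirror and its truncated cycles. Section \ref{sec:fourier} computes the truncated integrals. Section \ref{sec:infinity} removes the cutoff in the semi-positive case, and Section \ref{sec:big} treats big quantum cohomology in any chamber. The estimates are collected in Appendix \ref{app}.

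\section{GIT notation}\label{sec:git}

\subsection{Definition}
Let $G$ be a connected reductive group over $\bC$, with maximal torus $T$ of rank $k$, cocharacter lattice $\bL$, Weyl group $\cW$, roots $\Phi$ and character group $\chi(G)$. Put $\ft=\bL_\bC$. We fix positive roots, and denote their number by $\ell$ and their half sum by $\rho$.

Let $V=\bC^r$ be a representation of $G$, and let $\bS\subset GL(V)$ be a torus which commutes with $G$ and contains the scalars. We choose coordinates in which $T$ and $\bS$ are diagonal. The weights of $T$ are $D_1,\dots,D_r\in\bL^\vee$, and $\kappa=\sum D_i$. We write $D(v)=(D_1(v),\dots,D_r(v))$. The Lie algebra $\fs$ of $\bS$ is a subspace of $\bC^r$, whose points we denote by $\nu$. A function on $\bC^r$ is \emph{symmetric} if it is invariant under every permutation $\pi$ which fixes $\fs$ pointwise and satisfies $D_{\pi(i)}=wD_i$ for some $w\in\cW$ and all $i$. Every $w$ arises in this way.

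Let $\theta\in\chi(G)$ be a character with $V^{ss}=V^s\neq\emptyset$, and put
\[
\cX=[V\git_\theta G]=[V^{ss}/G].
\]
This is a smooth Deligne--Mumford stack, proper over $\operatorname{Spec}\bC[V]^G$. A representation $E$ of $G$ defines a vector bundle on $\cX$, and these bundles generate its algebraic $K$-group. A $\cW$-invariant function of $(v,\nu)\in\ft\oplus\fs$ defines an $\bS$-equivariant class on $\cX$, in such a way that the Chern roots of $E$ are its weights evaluated at $v$. The equivariant Chern roots of $V$ are
\[
a_i=\nu_i+D_i(v).
\]

A \emph{chamber} is a component of the complement in $\bL^\vee_\bR$ of the cones spanned by fewer than $k$ of the $D_i$. We fix a chamber $\fc$ with $\theta\in\bar\fc$; we do not assume $\theta\in\fc$. It is an open convex cone. Its set of minimal anticones is
\[
\cA=\Bigl\{A\subset\{1,\dots,r\}:|A|=k,\ \fc\subset\sum_{i\in A}\bR_{\ge0}D_i\Bigr\}.
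\]
For a $k$-element subset $A$ let $|D_A|=|\det(D_i)_{i\in A}|$. Let $\sm$ be a common multiple of the non-zero $|D_A|$.

\subsection{Effective classes and the inertia stack}
For $d\in\bL_\bQ$ put $g_d=\exp(2\pi\ii d)\in T$ and
\[
N_d=\{i:D_i(d)\in\bZ_{\ge0}\},\qquad \Phi_d=\{\alpha\in\Phi:\alpha(d)\in\bZ_{\ge0}\}.
\]
Let $V_d=\bC^{N_d}$, and let $P_d\supset T$ be the parabolic subgroup of $Z_G(g_d)^\circ$ with roots $\Phi_d$. Its Weyl group is the stabilizer $\cW_d$ of $d$. Define
\[
\cF_d=[(V_d\cap V^{ss})/P_d],\qquad \cT_d=[V_d\git_\fc T],\qquad \Eff=\{d:\cF_d\ne\emptyset\}.
\]
The inertia stack is the union of the $\cX_g=[(V^g\cap V^{ss})/Z_G(g)]$ over $g\in T/\cW$, and there is a natural proper map $\ev:\cF_d\to\cX_{g_d^{-1}}$.

If $d\in\Eff$, then $V_d$ contains a $T$-stable point, so $\theta$ is interior to the cone spanned by the $D_i$ with $i\in N_d$. Hence
\begin{equation}\label{eqn:eff}
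d\in\tfrac1\sm\bL,\qquad |d|\le C\,\theta(d).
\end{equation}
Throughout, $C$ is a constant that may change from line to line. Likewise $\cT_d$ is empty unless $d\in\frac1\sm\bL$. We rescale $\theta$ so that it is integral on $\frac1\sm\bL$.

For $t\in\chi(G)_\bC$ put $q^d=e^{t(d)}$. We say $t$ is \emph{near the large radius limit} if $|q^d|\le\delta^{\theta(d)}$ on $\Eff$ for a sufficiently small $\delta>0$. We call $\cX$ \emph{semi-positive} if $\kappa(d)\ge0$ on $\Eff$. For a torus this means $\kappa\in\bar\fc$, which is part of the Fano assumption in \cite{AFW}.

\subsection{Equivariant integrals and abelianization}
Fix a $\cW$-invariant closed ball $\bB$ about the origin of $\ft\oplus\bC^r$ on which all $|a_i|$ and $|\alpha(v)|$ are at most $1/(2\sm)$. We integrate by localization, using the torus $(\bC^*)^r$ on $\cT_d$ and $\bS$ on $\cF_d$. We call $\nu$ \emph{admissible} if $\Re\nu_i>0$ for all $i$ and $|\nu|<\epsilon_0$, where $\epsilon_0$ is small enough for the next lemma.

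\begin{lemma}\label{lem:bounded}
Let $\cZ$ be $\cT_d$ or $\cF_d$, and let $h$ be holomorphic on $\bB$. In the second case take $\nu\in\fs$ and assume $h$ is $\cW_d$-invariant there. Then $\int_\cZ h$ is holomorphic for admissible $\nu$, and
\[
\Bigl|\int_\cZ h\Bigr|\le C\sup_\bB|h|,
\]
with $C$ independent of $d,h$ and locally uniform in $\nu$. If $\cX$ is proper and $\cZ=\cF_d$, this holds for all $\nu\in\fs$ with $|\nu|<\epsilon_0$.
\end{lemma}

\begin{proof}
There are finitely many $\cZ$, since $\cZ$ depends only on $N_d$ and $\Phi_d$. By the localization formula there is a non-zero polynomial $p(\nu)$ such that $p\int_\cZ h$ is a finite combination, with polynomial coefficients, of derivatives of $h$ at points depending linearly on $\nu$. For small $\epsilon_0$ it is holomorphic and bounded by $C\sup|h|$.

Outside the proper fibre over the origin of the affine quotient, some invariant function of weight $\sum l_i\nu_i$ with $0\ne l\in\bZ_{\ge0}^r$ is non-zero. The Lie algebra of the stabilizer of such a point therefore contains no admissible $\nu$. By the localization theorem, the integral of a polynomial has no pole at an admissible $\nu$. If $\cZ$ is proper it has no pole at all. By the maximum principle, division by $p$ is continuous on the holomorphic multiples of $p$. Approximating $h$ by its Taylor polynomials finishes the proof.
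\end{proof}

\begin{lemma}\label{lem:martin}
Let $h_d$ be holomorphic functions on $\bB$ with $h_{wd}(wv,\nu)=h_d(v,\nu)$ for $w\in\cW$ and $\nu\in\fs$. Then for admissible $\nu\in\fs$ and every $d$, effective or not,
\[
\int_{\cF_d}h_d=\frac1{|\cW|}\sum_{d'\in\cW d}\int_{\cT_{d'}}h_{d'}\prod_{\alpha\in\Phi_{d'}}\alpha(v).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounded} we may assume that the $h_d$ are polynomials. Put $H=Z_G(g_d)^\circ$ and $V'=V^{g_d}$, and let $\Phi_H,\cW_H$ be the roots and the Weyl group of $H$. Let $m$ be the moment map of $V'$ for $H$, normalized so that its torus component is $m_T(x)=\sum|x_i|^2D_i$. A point is semistable if and only if its orbit closure meets the level $\theta$ \cite{Ki}. The moment map of $G$ is $g_d$-invariant on $V'$, so it agrees there with $m$. Hence the $H$-semistable locus is $V'^{ss}=V'\cap V^{ss}$. We claim that for a $\cW_H$-invariant polynomial $f$,
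\begin{equation}\label{eqn:martin}
\int_{[V'^{ss}/H]}f=\frac1{|\cW_H|}\int_{[V'\git_\fc T]}f\prod_{\alpha\in\Phi_H}\alpha .
\end{equation}

This is the argument of \cite{Ma} at a shifted level. Take $\eta=\theta+\epsilon\eta_1\in\fc$, with $\eta_1\in\fc$ rational and regular and $\epsilon>0$ small and rational. Let $B\subset H$ be the Borel subgroup whose roots satisfy $\eta(\alpha^\vee)<0$, and let $T_c\subset T$ be the compact torus. By the shifting trick, $[m^{-1}(\eta)/T_c]$ is the GIT quotient of $V'\times H/B$ for the sum of $\theta$ and a small ample class. The stable and semistable loci of this product both equal $V'^{ss}\times H/B$. So $[m^{-1}(\eta)/T_c]$ is the flag bundle $[V'^{ss}/B]$.

At $x\in m^{-1}(\eta)$, the function $b\mapsto|bx|^2-\log|\eta(b)|^2$ on $B$ is critical at $1$. Its second derivative along $\xi\in\mathfrak b$ is
\[
|(\xi+\xi^*)x|^2+\eta([\xi^*,\xi]),
\]
which is positive unless $\xi\in\operatorname{Lie}T_c$. The root components of $m$ thus form a section of the bundle $\mathfrak b/\ft$ on $[m_T^{-1}(\eta)/T_c]=[V'\git_\fc T]$ which cuts out the flag bundle transversally, with its complex orientation. The remaining roots give the Euler class of the vertical tangent bundle, whose fibre integral is $|\cW_H|$. This proves \eqref{eqn:martin}.

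The map $[V_d/P_d]\to[V'/H]$ is a linear embedding followed by an $H/P_d$-bundle. It pushes $h_d$ forward to the polynomial
\[
f=\sum_{d'\in\cW_Hd}h_{d'}\,\frac{\prod_{D_i(d')\in\bZ_{<0}}a_i}{\prod_{\alpha(d')\in\bZ_{<0}}\alpha(v)} .
\]
The numerator is the class of $\cT_{d'}$ in $[V'\git_\fc T]$. So \eqref{eqn:martin} gives the lemma with $\cW_H$ in place of $\cW$. Since $\cW_d\subset\cW_H$, the orbit $\cW d$ is the disjoint union of $|\cW|/|\cW_H|$ translates of $\cW_Hd$. Each translate gives the same identity, because $\cF_{wd}\cong\cF_d$. We average over them.
\end{proof}

\subsection{Chern characters, Gamma classes and central charges}
For $m\in\bQ$ put
\[
\Upsilon(\xi,m;z)=\frac{\prod_{m<c<0}(\xi+cz)}{\prod_{0<c\le m}(\xi+cz)},\qquad
\Upsilon_d=\frac{\prod_i\Upsilon(a_i,D_i(d);z)}{\prod_{\alpha\in\Phi}\Upsilon(\alpha(v),\alpha(d);z)},
\]
where $c$ runs over $m+\bZ$. The quasimap $I$-function is
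\begin{equation}\label{eqn:I}
I(z)=\sum_{d\in\Eff/\cW}q^d\,\ev_*\Upsilon_d .
\end{equation}
Indeed the $\cF_d$ are the loci of $\bC^*$-fixed quasimaps from $\bP^1$ with no base point other than $0$, and $\Upsilon_d$ is the inverse Euler class of the virtual normal bundle \cite{CCK,We}. The description of the fixed loci needs no hypothesis on the torus quotient, by \cite[Section 1.4]{HL}. Zhou's mirror theorem \cite[Section 1.12]{Zh} says that $-zI(-z)$ lies on Givental's Lagrangian cone of $\cX$. For a semi-positive $\cX$ with trivial generic stabilizer, this means that $I$ is a scalar multiple of the $J$-function after the mirror map.

On $\cX_g$, a Chern root $\xi$ of $T\cX$ on which $g$ acts by $e^{2\pi\ii c}$, $0\le c<1$, contributes the factor $\Gamma(1-c+\xi)$ to $\hGamma_\cX$. Summing over the weights $\mu$ of $E$, we set
\[
\ch_E(u)=\sum_\mu e^{2\pi\ii\mu(u)},\qquad \Ch(E)|_{\cX_g}=\sum_\mu\mu(g)^{-1}e^{2\pi\ii\mu(v)} .
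\]
Let $\deg$ be the complex Chen--Ruan degree, with $\deg\nu_i=1$, and let $(\,,)$ be the orbifold Poincar\'e pairing. The central charge attached to a cohomology-valued function $\mathbf f(z)$ is
\[
Z(E;\mathbf f)=\bigl(e^{-t}z^{c_1}z^{\deg}\mathbf f(-z),\,\hGamma_\cX\Ch(E)\bigr),\qquad z>0 .
\]
We put $Z_A(E)=Z(E;I)$. For the $J$-function this is $(2\pi\ii)^{\dim\cX}$ times the central charge of \cite{Ir09}.

Let $F(s)$ be a meromorphic function on $\bC^r$ whose only poles are simple poles along the hyperplanes $s_i\in\bZ_{\le0}$. For $d\in\frac1\sm\bL$ the functions
\[
F_d=F(a-D(d))\prod_{i\in N_d}a_i,\qquad
\gamma_d=\prod_{\alpha\in\Phi_d}\frac1{\alpha(v)}\prod_{\alpha\in\Phi}\frac1{\Gamma(\alpha(v-d))}
\]
are holomorphic on $\bB$. The reflection formula
\begin{equation}\label{eqn:reflection}
\prod_{\alpha\in\Phi}\frac1{\Gamma(\alpha(u))}=\prod_{\alpha>0}\frac{-\alpha(u)}{2\pi\ii}\Bigl(e^{\pi\ii\alpha(u)}-e^{-\pi\ii\alpha(u)}\Bigr)
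\end{equation}
shows that $|\gamma_d|\le C(1+|d|)^\ell$ on $\bB$. For symmetric $F$ define
\[
\Res_d(E,F)=q^d\int_{\cF_d}e^{-t(v)}\,\ch_E(v-d)\,\gamma_d\,F_d .
\]
By Lemma \ref{lem:bounded} and \eqref{eqn:eff}, for fixed $t$ and $E$ we have
\begin{equation}\label{eqn:resbound}
|\Res_d(E,F)|\le C(1+\theta(d))^\ell\,|q^d|\,\sup_\bB|F_d| .
\end{equation}

\begin{lemma}\label{lem:A}
Term by term,
\[
Z_A(E)=\sum_{d\in\Eff/\cW}\Res_d\Bigl(E,\prod_iz^{s_i}\Gamma(s_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_+$ (resp.\ $\varepsilon_-$) be $1$ if $m$ is a non-negative (resp.\ negative) integer, and $0$ otherwise. The functional equation of $\Gamma$ gives
\[
z^{\xi+\{-m\}+\varepsilon_-}\,\Gamma(1-\{m\}+\xi)\,\Upsilon(z\xi,m;-z)=\xi^{\varepsilon_+}z^{\xi-m}\,\Gamma(\xi-m).
\]
Multiply this over $(\xi,m)=(a_i,D_i(d))$ and divide by the product over $(\alpha(v),\alpha(d))$. On the left, the exponents $\xi$ add up to $c_1$, the $\{-m\}$ to the age of $\cX_{g_d^{-1}}$, and the $\varepsilon_-$ to the degree of $\ev_*$. The Gamma factors give $\hGamma_\cX$ on the sector $\cX_{g_d}$, which pairs with $\cX_{g_d^{-1}}$. On that sector $\Ch(E)=\ch_E(v-d)$. On the right we obtain $\gamma_dF_d$, since the roots sum to zero.
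\end{proof}

\section{Mirror Landau--Ginzburg model}\label{sec:lg}

For $t\in\ft^*$ let $\tcY_t$ and $W$ be as in the introduction. The volume form is $\Omega=dx_1\cdots dx_r/dt$, where $dt$ is normalized by $\bL^\vee$. Thus $\Omega=\pm|D_A|^{-1}\bigwedge_{j\notin A}dx_j$ for each $A\in\cA$. Let $\sigma_A:\ft^*\to\bC^A\subset\bC^r$ be the right inverse of $x\mapsto\sum x_iD_i$.

For $\eta\in\fc$, the moment polyhedron
\[
\Delta_\eta=\Bigl\{p\in\bR^r_{\ge0}:\sum p_iD_i=\eta\Bigr\}
\]
is simple, with vertices $\sigma_A(\eta)$, $A\in\cA$. Choose a Lipschitz partition of unity $(\chi_A)_{A\in\cA}$ on $\Delta_\eta$ such that
\begin{equation}\label{eqn:partition}
0\le\chi_A(p)\le Cp_i\qquad\text{for } i\in A .
\end{equation}
For example, normalize the functions $\prod_{i\in A}\min(1,p_i)$. Their sum is bounded below, because every $p$ dominates $1/|\cA|$ times some vertex.

\begin{definition}\label{def:cycle}
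For $1\le R<\infty$, the \emph{truncated SYZ cycle} $\fP^R(t)\subset\tcY_t$ is the chain
\[
\Delta_\eta\ni p\longmapsto(\log R,\dots,\log R)-p+\sum_{A\in\cA}\chi_A(p)\,\sigma_A(t+\eta-\kappa\log R),
\]
oriented so that $\Omega$ is positive on $-\Delta_\eta$.
\end{definition}

The facet $p_j=0$ is mapped into $\{x_j=\log R\}$. So $\fP^R(t)$ is a locally finite cycle relative to these hyperplanes.

\begin{lemma}\label{lem:brion}
Let $s\in\bC^r$ be generic with all $\Re s_i>0$, and let $u_A\in\ft$ solve $s_i+D_i(u_A)=0$ for $i\in A$. Then for all $t\in\ft^*$,
\[
\int_{\fP^R(t)}e^{\langle s,x\rangle}\Omega=\sum_{A\in\cA}\frac{e^{-t(u_A)}}{|D_A|}\prod_{j\notin A}\frac{R^{\,s_j+D_j(u_A)}}{s_j+D_j(u_A)} .
\]
\end{lemma}

\begin{proof}
Both sides are entire in $t$, so we may assume that $\epsilon=t+\eta-\kappa\log R$ is real and small. The map $\psi(p)=p-\sum\chi_A(p)\sigma_A(\epsilon)$ is then a small Lipschitz perturbation of the identity, and $p_j/2\le\psi_j(p)\le2p_j$ by \eqref{eqn:partition}. It maps the interior of $\Delta_\eta$ injectively onto an open and closed subset of the interior of $\Delta_{\eta-\epsilon}$, preserving orientation. Hence $\fP^R(t)$ is the real polyhedron $\{x\in\tcY_t\cap\bR^r:x_j\le\log R\text{ for all }j\}$.

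By Brion's formula \cite{Br,Ba}, a convergent exponential integral over a polyhedron without lines is the sum of the analytically continued integrals over its vertex cones. The cone at the vertex $A$ is $\{x_j\le\log R,\ j\notin A\}$, and on $\tcY_t$ we have
\[
\langle s,x\rangle=-t(u_A)+\sum_{j\notin A}(s_j+D_j(u_A))\,x_j .\qedhere
\]
\end{proof}

For an entire function $f(X)$ on $\bC^r$ and admissible $\nu$, put
\[
\Pi^R_f(t)=\int_{\fP^R(t)}f(X)\,e^{\langle\nu,x\rangle}\,\Omega .
\]
The $X_i$ are bounded on $\fP^R(t)$, so we may integrate the Taylor series of $f$ term by term. Thus $\Pi_f^R$ is entire in $t$, and by Lemma \ref{lem:brion} it does not depend on $\eta$ or on the $\chi_A$.

\begin{definition}
Define integers $n_\mu(E)$ by
\[
\ch_E(u)\prod_{\alpha>0}\bigl(e^{\pi\ii\alpha(u)}-e^{-\pi\ii\alpha(u)}\bigr)=\sum_\mu n_\mu(E)\,e^{2\pi\ii\mu(u)},
\]
and put $\partial_\Phi=\prod_{\alpha>0}(\partial_\alpha/2\pi\ii)$. For $t\in\chi(G)_\bC$, the \emph{B-model central charge} is
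\[
Z_B^R(E;f)=\frac1{|\cW|}\sum_\mu n_\mu(E)\,(\partial_\Phi\Pi^R_f)(t-2\pi\ii\mu).
\]
We abbreviate $Z_B^R(E)=Z_B^R(E;e^{-W/z})$.
\end{definition}

The operator $\partial_\Phi$ and the shift by $\rho$ are the prescription of Hori and Vafa \cite[Appendix A]{HV}.

\section{B-model oscillatory integrals for reductive GIT quotients}\label{sec:fourier}

The \emph{truncated Fourier transform} of an entire function $f=\sum f_lX^l$ is
\[
\fF^Rf(s)=\int_{(-\infty,\log R]^r}f(e^x)\,e^{\langle s,x\rangle}dx=\sum_{l\in\bZ^r_{\ge0}}f_l\prod_{i=1}^r\frac{R^{s_i+l_i}}{s_i+l_i}.
\]
The series continues it meromorphically, with simple poles along $s_i\in\bZ_{\le0}$. In particular
\begin{equation}\label{eqn:incomplete}
\fF^R(X^le^{-W/z})=\prod_ig_R(s_i+l_i),\qquad g_R(s)=\int_0^Re^{-X/z}X^{s-1}dX .
\end{equation}
We also use \eqref{eqn:incomplete} for $R=\infty$, where $g_\infty(s)=z^s\Gamma(s)$. For finite $R$, the transform is inverted exactly by a sum of residues.

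\begin{proposition}\label{prop:inversion}
For admissible $\nu\in\bC^r$ and all $t\in\ft^*$,
\[
\Pi_f^R(t)=\sum_{d\in\frac1\sm\bL}\int_{\cT_d}e^{-t(v-d)}\,(\fF^Rf)_d .
\]
The series converges absolutely and locally uniformly in $(t,\nu)$.
\end{proposition}

\begin{proof}
First let $f=X^l$ and let $\nu$ be generic. The fixed points of $\cT_d$ correspond to the $A\in\cA$ with $A\subset N_d$. At such a point the stabilizer has order $|D_A|$, the $a_i$ with $i\in A$ vanish, and the tangent weights are the $a_j$ with $j\in N_d\setminus A$. Its contribution is therefore
\[
\frac{e^{-t(v-d)}}{|D_A|}\prod_{i\in A}a_i\prod_{i=1}^r\frac{R^{\,a_i-D_i(d)+l_i}}{a_i-D_i(d)+l_i}\,\Bigg|_{a_i=0,\ i\in A}.
\]
This vanishes unless $D_i(d)=l_i$ for all $i\in A$. For each $A$ there is exactly one such $d$, and it satisfies $A\subset N_d$. For this $d$ the point $v-d$ is the point $u_A$ of Lemma \ref{lem:brion} with $s=\nu+l$, and the contribution is the $A$-th term of that lemma. This proves the formula for generic $\nu$, and Lemma \ref{lem:bounded} extends it to all admissible $\nu$.

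For each $l$ at most $|\cA|$ classes $d$ contribute, and they satisfy $|d|\le C|l|$. By Lemma \ref{lem:bounded} each contributes at most $C^{|l|+1}$, locally uniformly. Since $f$ is entire, we may multiply by $f_l$ and sum over $l$ and $d$ in either order.
\end{proof}

Now let $f$ be symmetric and $\nu\in\fs$. We apply $\partial_\Phi$ and the shifts $t\mapsto t-2\pi\ii\mu$ term by term. By \eqref{eqn:reflection}, their sum with coefficients $n_\mu(E)$ multiplies $e^{-t(u)}$ by $\ch_E(u)/\prod_\Phi\Gamma(\alpha(u))$. Hence
\[
Z_B^R(E;f)=\frac1{|\cW|}\sum_d\int_{\cT_d}h_d\prod_{\alpha\in\Phi_d}\alpha(v),\qquad h_d=q^de^{-t(v)}\ch_E(v-d)\,\gamma_d\,(\fF^Rf)_d .
\]
Since $t$ is $\cW$-invariant, the $h_d$ satisfy the hypothesis of Lemma \ref{lem:martin}. Grouping the terms into $\cW$-orbits, we obtain the following.

\begin{theorem}\label{thm:exact}
Let $\cX=[V\git_\theta G]$, with no positivity assumption. For every representation $E$, symmetric entire function $f$, admissible $\nu\in\fs$, $t\in\chi(G)_\bC$ and $1\le R<\infty$,
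\[
Z_B^R(E;f)=\sum_{d\in\Eff/\cW}\Res_d(E,\fF^Rf),
\]
and the series converges absolutely. In particular $Z^R_B$ does not depend on $\fc$, and $Z_B^R(E)$ is obtained from $Z_A(E)$ by replacing each $z^{s_i}\Gamma(s_i)$ in Lemma \ref{lem:A} with $g_R(s_i)$.
\end{theorem}

Suppose that $\cX$ is proper. Whenever the bounds \eqref{eqn:resbound} are summable, as they are in all the cases below, Lemma \ref{lem:bounded} shows that $Z_B^R$ extends holomorphically to $\nu=0$. This value is the non-equivariant B-model central charge. If $\Delta_\eta$ is compact, it is given by the integrals with $\nu=0$.

\begin{corollary}\label{cor:optimal}
Fix $0<R'<R$, and let $Z_{A,d}(E)$ be the $d$-th term in Lemma \ref{lem:A}. For fixed $t$ near the large radius limit and $z\to0^+$,
\[
Z_B^R(E)=\sum_{d\in\Eff/\cW,\ \theta(d)\le1/z}Z_{A,d}(E)+O(e^{-R'/z}).
\]
\end{corollary}

\begin{proof}
Put $\epsilon=R-R'$, $n=\theta(d)$ and $F^R=\fF^Re^{-W/z}$. By Lemma \ref{lem:gamma}(2), on $\bB$ we have $|F^R_d|\le C^{n+1}e^{\epsilon/z}$ for all $d$, and $|F^R_d-F^\infty_d|\le C^{n+1}e^{-R'/z}$ for $n\le1/z$. Apply \eqref{eqn:resbound}, with $\delta$ so small that $C\delta<e^{-R}$.
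\end{proof}

\section{The mirror cycles at infinity}\label{sec:infinity}

We now construct a cycle of which the $\fP^R(t)$ are truncations. Put $b=\log(2r)$. Call a vector \emph{deep} if its distance from the complement of $\fc$ exceeds $(b+1)\sum|D_i|$. Fix $R_0\ge1$. For $\xi\in\bR^r$ with $\sum\xi_iD_i=\Re t$, put
\[
h=\max(\log R_0,\xi_1,\dots,\xi_r),\qquad p_i=h-\xi_i .
\]
Suppose that $\sum p_iD_i=h\kappa-\Re t$ is deep. Discarding the terms with $p_i<b+1$ leaves a vector of $\fc$. By Carath\'eodory's theorem, some $A\in\cA$ has $p_i\ge b+1$ for all $i\in A$. So the functions
\[
\prod_{i\in A}\min\bigl(1,\max(0,p_i-b)\bigr),\qquad A\in\cA,
\]
have sum at least $1$. We normalize them to a Lipschitz partition of unity $\chi_A(\xi)$.

\begin{definition}
Suppose that $\kappa\in\bar\fc$ and that $\kappa\log R_0-\Re t$ is deep. Then $h\kappa-\Re t$ is deep for every $\xi$, and the \emph{SYZ cycle} is
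\[
\fP(t)=\Bigl\{\xi+\ii\sum_A\chi_A(\xi)\,\sigma_A(\Im t)\ :\ \sum\xi_iD_i=\Re t\Bigr\}\subset\tcY_t .
\]
\end{definition}

It is a section of the fibration $x\mapsto\Re x$ on which, near infinity, the dominant monomials of $W$ are positive. This is the boundary condition satisfied by the mirrors of toric line bundles in \cite{Ha}. For real $t$ it is the real locus.

\begin{lemma}\label{lem:syz}
For admissible $\nu$, the integral $\Pi(t)=\int_{\fP(t)}e^{-W/z}e^{\langle\nu,x\rangle}\Omega$ converges absolutely, and $\Pi^R_{e^{-W/z}}\to\Pi$ locally uniformly in $t$ as $R\to\infty$. If $\Delta_\eta$ is compact, this also holds for $\nu=0$.
\end{lemma}

\begin{proof}
For $R\ge R_0$, the part of $\fP(t)$ where $h\le\log R$ is a truncated SYZ cycle with $\eta=\kappa\log R-\Re t$. Condition \eqref{eqn:partition} holds because $p_i\le\log R-\xi_i$ there.

If $p_j\le b$ then $x_j$ is real, and otherwise $|X_j|\le e^h/(2r)$. Hence $\Re W\ge e^h/2$ wherever $h>\log R_0$, and $W$ is bounded elsewhere. The integrand is therefore at most
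\[
C\exp\Bigl(-\frac{e^h}{2z}+Ch-\sum_ip_i\Re\nu_i\Bigr),
\]
locally uniformly in $t$. This is integrable, since $|\xi|\le C(h+|p|)$. If $\Delta_\eta$ is compact then $|p|\le C(h+1)$, so the last term is not needed.
\end{proof}

\begin{theorem}\label{thm:main-1}
Let $\cX=[V\git_\theta G]$ be semi-positive. Fix $z>0$ and an admissible $\nu\in\fs$. Let $t\in\chi(G)_\bC$ be near the large radius limit, or arbitrary if $\theta$ is a positive multiple of $\kappa$.
\begin{enumerate}
\item For every representation $E$, the series $Z_A(E)$ converges and
\[
Z_A(E)=\lim_{R\to\infty}Z_B^R(E).
\]
If $\cX$ is proper, this also holds at $\nu=0$.
\item Suppose also that $\theta\in\fc$, that $\kappa\in\bar\fc$, and that $\kappa\log R_0-\Re t$ is deep for some $R_0\ge1$. The last condition is automatic if $\kappa\in\fc$. Then for every dominant weight $\mu$,
\[
Z_A(E_\mu)=(\partial_\Phi\Pi)\bigl(t-2\pi\ii(\mu+\rho)\bigr).
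\]
If $\Delta_\eta$ is compact, this also holds at $\nu=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $F^R=\fF^Re^{-W/z}$ and $n=1+\theta(d)$. For each $d$, the functions $F^R_d$ tend to $F^\infty_d$ uniformly on $\bB$. By Lemma \ref{lem:gamma}(1),
\[
\sup_\bB|F_d^R|\le C^n\min(R,n)^{-\kappa(d)}\le C^n\qquad(d\in\Eff,\ 1\le R\le\infty).
\]
Near the large radius limit the bounds \eqref{eqn:resbound} are thus summable, uniformly in $R$. If $\theta$ is a positive multiple of $\kappa$, the first inequality gives the same conclusion for any $t$ once $R$ is large. The claim follows from Theorem \ref{thm:exact} and Lemma \ref{lem:A} by dominated convergence.

(2) Since $\theta\in\fc$, the chamber is $\cW$-stable. By Lemma \ref{lem:brion}, $\Pi^R_{e^{-W/z}}$ is then $\cW$-invariant, so its image under $\partial_\Phi$ is anti-invariant. By the Weyl character formula, the only non-zero coefficients for $E_\mu$ are $n_{w(\mu+\rho)}=\operatorname{sgn}(w)$. Hence the $|\cW|$ terms of $Z_B^R(E_\mu)$ are equal. Let $R\to\infty$ and use Lemma \ref{lem:syz}.
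\end{proof}

\begin{remark}
Suppose that $\chi(G)$ lies in no hyperplane spanned by weights of $V$. Then the conditions $\theta\in\fc$ and $\kappa\in\bar\fc$ can be arranged without changing a semi-positive $\cX$. First move $\theta$ slightly off these hyperplanes, and then replace it by $\theta+N\kappa$ with $N\gg0$. By the Hilbert--Mumford criterion and semi-positivity, stable points remain stable. No new semistable points appear, because $\cX$ is proper over the affine quotient.

This applies to tori. It also applies to quiver moduli with indivisible dimension vector, where such a hyperplane is orthogonal to a proper non-zero subdimension vector.
\end{remark}

\begin{example}
Let $G=T$ and $\mu=\sum c_iD_i$ with $c\in\bZ^r$. Translating $\fP(t-2\pi\ii\mu)$ by $2\pi\ii c$ gives a continuous family of cycles in $\tcY_t$. For $\Im t=2\pi\mu$ it is the slice $(\bR^r+2\pi\ii c)\cap\tcY_t$ from which the cycles of \cite{AFW} are transported. So Theorem \ref{thm:main-1}(2) contains the central charge identity of \cite{AFW}.
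\end{example}

\section{Big quantum cohomology in an arbitrary chamber}\label{sec:big}

Semi-positivity cannot be dropped from Theorem \ref{thm:main-1}. Indeed, let $\cX$ be projective and toric, and let $d\in\Eff\cap\bL$ have $\kappa(d)<0$. The lowest degree part of the coefficient of $q^{Nd}$ in the non-equivariant $I$-function is $[\cF_d]$ times a number of size at least $C^{-N}N^{N|\kappa(d)|}$, so $I$ diverges. We therefore pass to the $J$-function.

In this section $G$ acts freely on $V^{ss}$ and $\cX$ is projective, so $\Eff\subset\bL$. We take $\bS=\bC^*$ and $\nu=0$, and write $H=H^*(\cX;\bC)$. The Novikov monoid is generated by the images of $\Eff$ in $\operatorname{Hom}(\chi(G),\bZ)$. It contains the classes of rational curves, since these degenerate to fixed quasimaps.

\subsection{The mirror map}
Let $\sJ(\tau,z)=1+O(z^{-1})$, for $\tau\in H$, be the inverse of the fundamental solution of the quantum connection, and let $J=\sJ1$. It satisfies
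\begin{equation}\label{eqn:qde}
z\partial_\phi\sJ=\sJ\circ(\phi\,\star_\tau),\qquad \sJ(\tau,-z)^*\,\sJ(\tau,z)=1 .
\end{equation}
We put $Z_\GW(E)=Z(E;J)$. By the divisor equation, this is the central charge at the point $t+\tau$.

Consider $\mathbf f\in H[z^{\pm1}][[q,y]]$ with constant term $1$, where $y$ is a set of formal variables. By \cite{Gi}, $-z\mathbf f(-z)$ lies on the Lagrangian cone if and only if
\begin{equation}\label{eqn:cone}
\mathbf f=\sJ(\tau,z)\,w,\qquad \tau\in H[[q,y]],\quad \tau(0)=0,\quad w\in H[z][[q,y]].
\end{equation}
We then say that $\mathbf f$ is \emph{on the cone}. For a $\cW$-invariant function $F(v)$, let $I[F]$ be the series \eqref{eqn:I} with $\Upsilon_d$ replaced by $F(v+zd)\Upsilon_d$. The next statement is a form of the mirror theorem for the big $I$-functions of \cite{CK}; see \cite{GZZ} for wall-crossing with light markings.

\begin{proposition}\label{prop:cone}
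If $\Psi\in\bC[\ft]^\cW[z][[y]]$ vanishes at $y=0$, then $I[e^{\Psi/z}]$ is on the cone.
\end{proposition}

\begin{proof}
Let $E=E'\otimes\theta^{-N}$ for a representation $E'$ and $N\gg0$. Up to conjugation, finitely many cocharacters $d$ with $\theta(d)<0$ destabilize all points of $V\setminus V^{ss}$, and the weights $\xi$ of $E$ are positive on them. Hence $(V\oplus E)^{ss}=V^{ss}\times E$. By \eqref{eqn:eff}, the weights are negative on $\Eff\setminus0$.

Let $\bC^*$ scale $E$, with equivariant parameter $\lambda$. After absorbing a power of $\lambda$ in $q^d$, the $I$-function of the total space of $E$ is
\[
\sum_dq^d\,\ev_*\Bigl(\Upsilon_d\prod_\xi\prod_{\xi(d)<c\le0}\Bigl(1+\frac{\xi+cz}\lambda\Bigr)\Bigr)=e^{-\Psi_\lambda/z}\,I[e^{\Psi_\lambda/z}].
\]
Here
\[
\Psi_\lambda=\sum_{j\ge1}\frac{(-\lambda)^{-j}}j\,\Psi_{E,j},\qquad\Psi_{E,j}=\sum_\xi\frac{z^{j+1}}{j+1}\,B_{j+1}\Bigl(1+\frac\xi z\Bigr),
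\]
and we used the identity $B_{j+1}(x+1)-B_{j+1}(x)=(j+1)x^j$ for Bernoulli polynomials. By \cite{Zh}, this series is on the cone of the theory twisted by $E$ and the class $\prod(1+\xi/\lambda)^{-1}$. (We use that theorem equivariantly. The case needed also follows from the non-equivariant one, applied to finite-dimensional approximations of the Borel construction of $\bP(E\oplus\mathcal O)$.) The quantum Riemann--Roch theorem \cite{CG,CCIT09} says that the twisted cone is $e^{-\Psi_\lambda/z}$ times the cone of $\cX$. So $I[e^{\Psi_\lambda/z}]$ is on the cone.

Apply this to a sum of many copies of finitely many such representations $E_i$, each copy with its own $\lambda$. Being on the cone is a system of power series identities, and power sums in sufficiently many variables are algebraically independent. So the proposition holds for $\Psi=\sum s_{i,j}\Psi_{E_i,j}$, with independent formal variables $s_{i,j}$. By the string and divisor equations, we may add a constant and characters of $G$ with formal coefficients.

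The $\Psi_{E,j}$ are homogeneous, and at $z=0$ they are multiples of the power sums of the weights. The power sums of all representations span $\bC[\ft]^\cW$, and they depend polynomially on $N$. Hence the polynomials used so far generate $\bC[\ft]^\cW[z]$ as a $\bC[z]$-module. Modulo any power of $y$, a general $\Psi$ is therefore obtained by a substitution $s=s^0(y)+zs^1(y,z)$. In \eqref{eqn:cone} this replaces $\tau$ by $\tau(s^0)+z\tau'$ with $\tau'\in H[z][[q,y]]$. By Taylor's formula and \eqref{eqn:qde}, $\sJ(\tau(s^0)+z\tau',z)$ is $\sJ(\tau(s^0),z)$ times a matrix without negative powers of $z$. So the form \eqref{eqn:cone} is preserved.
\end{proof}

Let $\{\phi_b\}$ be a homogeneous basis of $H$ with $\phi_0=1$. By Kirwan surjectivity and averaging, there are homogeneous symmetric polynomials $Q_b(X)$ with $Q_b(D(v))=\phi_b$ in $H$. The deformed superpotential is
\[
W_y=W+Q_y,\qquad Q_y=\sum_by_bQ_b .
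\]
Define a linear map $Q\mapsto\widehat Q$ by $\widehat{X^l}(a)=\prod_i\prod_{c=0}^{l_i-1}(a_i-cz)$. It satisfies
\[
\widehat{X^lQ}(a)=\widehat{X^l}(a)\,\widehat Q(a-zl).
\]
Write $\widehat{e^{Q_y/z}}=e^{\Psi/z}$ and $Q_b=\sum_lQ_{b,l}X^l$. Then
\[
\partial_{y_b}\Psi=\sum_lQ_{b,l}\,\widehat{X^l}(a)\exp\Bigl(\frac{\Psi(a-zl)-\Psi(a)}z\Bigr).
\]
By induction on the degree in $y$, the coefficients of $\Psi$ are polynomials in $(a,z)$. They are symmetric, so Proposition \ref{prop:cone} applies with $a=D(v)$. We call the resulting series $\tau(q,y)$ in \eqref{eqn:cone} the \emph{mirror map}.

Define $M\phi_b=z\partial_{y_b}I[e^{\Psi/z}]=I[\widehat{Q_be^{Q_y/z}}]$. Differentiating \eqref{eqn:cone} gives
\begin{equation}\label{eqn:birkhoff}
M(z)=\sJ(\tau(q,y),z)\,U(z),\qquad U=\sum_{m\ge0}U_mz^m\in\operatorname{End}(H)[z][[q,y]].
\end{equation}
At $q=y=0$ we have $U\phi_b=\widehat Q_b=\phi_b+O(z)$. So $U$ is unipotent there, and $\partial_{y_b}\tau=\phi_b$.

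\subsection{The central charges}

\begin{theorem}\label{thm:main-2}
Let $\cX=V^{ss}/G$ be a projective quotient by a free action, in any chamber. Fix $1\le R<\infty$. The following hold for small $y$, for $t$ near the large radius limit and for $0<z<z_0$, with $z_0$ independent of $(q,y)$.
\begin{enumerate}
\item The series $\tau(q,y)$ and $\sJ(\tau,z)$ converge. The map $y\mapsto\tau(q,y)$ is an open embedding whose image contains a fixed neighbourhood of $0\in H$.
\item There is an invertible matrix $U^R(q,y,z)$, given by a convergent power series in $(q,y)$, such that for all $E$ and $b$,
\[
Z_B^R(E;Q_be^{-W_y/z})=\bigl(e^{-t}z^{c_1}z^{\deg}\,\sJ(\tau(q,y),-z)\,U^R\phi_b,\ \hGamma_\cX\Ch(E)\bigr).
\]
As $z\to0^+$ it has the asymptotic expansion $U^R\sim\sum_mU_m(q,y)(-z)^m$, uniformly in $(q,y)$, and $U_0$ is invertible.
\item There is a unique $\zeta=\sum_bc_b(q,y,z)\,Q_b(X)$ such that
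\[
Z_\GW(E)(\tau(q,y),t,z)=Z_B^R(E;\zeta\,e^{-W_y/z})\qquad\text{for all }E .
\]
The $c_b$ are convergent power series in $(q,y)$. As $z\to0^+$, the vector $\sum c_b\phi_b$ has the uniform asymptotic expansion $U(-z)^{-1}1$. This power series in $z$ is independent of $R$ and equals $1$ at $q=y=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The \emph{level} of a monomial $q^\beta y^j$ is $n=\theta(\beta)+|j|$. For a series $f$, let $|f|_n$ be the sum of the norms of its coefficients of level $n$, at the given $z\in(0,1]$. Below, $\epsilon>0$ is arbitrarily small and $C$ depends on $\epsilon$ and $R$.

(1) By Lemma \ref{lem:birkhoff},
\begin{equation}\label{eqn:Jbound}
|\sJ(\tau(q,y),\pm z)|_n\le C^{n+1}e^{\epsilon/z}.
\end{equation}
By the same lemma $\tau$, the coefficient of $z^{-1}$ in $\sJ1$, converges. Since $\partial_{y_b}\tau=\phi_b$ at the origin, the inverse function theorem for convergent series gives the rest.

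(2) Here $\ch_E(v-d)=\Ch(E)$, because $d\in\bL$. Define $M^R$ by
\[
z^{c_1}z^{\deg}M^R\phi_b=\hGamma_\cX^{-1}\sum_{d\in\Eff/\cW}q^d\,\ev_*\Bigl(\gamma_d\,\bigl(\fF^R(Q_be^{-W_y/z})\bigr)_d\Bigr).
\]
The coefficient of $y^j$ in $Q_be^{-W_y/z}$ is $(-z)^{-|j|}Q_bQ^je^{-W/z}/j!$. So by \eqref{eqn:incomplete} the definition also makes sense for $R=\infty$, as a formal series in $(q,y)$.

We claim that $M^\infty=M(-z)$. After replacing $z$ by $-z$ and applying $z^{\deg}$, the insertion $\widehat{X^l}$ becomes $\prod_i\prod_{c=0}^{l_i-1}z(s_i+c)$, where $s=a-D(d)$. This factor turns $z^{s_i}\Gamma(s_i)$ into $g_\infty(s_i+l_i)$. The claim now follows from the computation in Lemma \ref{lem:A}.

At level $n$, the polynomial $Q_bQ^j$ has degree at most $C(n+1)$, and the absolute values of its coefficients sum to at most $C^{n+1}$. Moreover $z^{-|j|}/j!\le C^{n+1}e^{\epsilon/z}$, and $z^{-\deg}z^{-c_1}$ has norm at most $Ce^{\epsilon/z}$. Lemmas \ref{lem:bounded} and \ref{lem:gamma}(2) therefore give
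\begin{align*}
|M^R|_n&\le C^{n+1}e^{\epsilon/z}&&\text{for all }n,\\
|M^R-M(-z)|_n&\le C^{n+1}e^{-(R-\epsilon)/z}&&\text{for }n\le1/z .
\end{align*}
The underlying bounds hold on all of $\bB$, so Theorem \ref{thm:exact} extends to $\nu=0$. It gives the formula in (2) with
\[
U^R=\sJ(\tau,-z)^{-1}M^R=\sJ(\tau,z)^*M^R .
\]

By \eqref{eqn:birkhoff} and \eqref{eqn:Jbound}, the same two estimates hold for $U^R$ and $U^R-U(-z)$. Restrict $(q,y)$ so that the monomials of level $n$ have size at most $\delta^n$, with $C\delta\le e^{-R}$. Summing over $n$ gives
\begin{equation}\label{eqn:Utrunc}
U^R=U^{\le1/z}(-z)+O(e^{-(R-\epsilon)/z}),
\end{equation}
where $U^{\le1/z}$ is the part of $U$ of level at most $1/z$.

By Lemma \ref{lem:birkhoff}, $|U_m|_n\le C^{n+1}(n+1)^m$, and $|U_m|_n=0$ for $m>C(n+1)$. So the $U_m$ converge on a common domain. Fix $N$. Since $(n+1)z\le2$ for $n\le1/z$, the terms of $U^{\le1/z}$ with $m\ge N$ contribute at most
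\[
z^N\sum_n\delta^nC^{n+1}(n+1)^N\sum_{m\le C(n+1)}2^m .
\]
This is $O(z^N)$ for a small $\delta$ independent of $N$. The omitted terms with $m<N$ and $n>1/z$ are exponentially small. This proves the asymptotic expansion. Finally $U_0=1$ at the origin, so $U_0$ and $U^R$ are invertible for small $(q,y,z)$.

(3) Take $\sum c_b\phi_b=(U^R)^{-1}1$ in (2). The estimates above hold in the Banach algebra of absolutely convergent series in $(q,y)$, so the inverse lies in that algebra and has the stated expansion. Uniqueness holds because the classes $\Ch(E)$ span $H$.
\end{proof}

\begin{remark}
The identity in (3) determines $\zeta$, so the content of the theorem lies in the regularity of $\zeta$ and $U^R$. They are single-valued across $q=0$, and they have power series asymptotics as $z\to0$ at fixed $q$, where the central charges themselves behave exponentially. By \eqref{eqn:Utrunc}, $U^R$ is computed from the formal series $U$ up to an exponentially small error. The form $\zeta\Omega$ is the primitive form, in the sense that it corresponds to the unit.

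If $-\Re t$ is far enough inside $\fc$, the construction of Section \ref{sec:infinity} works on $\{h\le\log R\}$ in any chamber. It then gives a truncated cycle whose boundary lies in $\{\Re W\ge R/2\}$.
\end{remark}

\begin{remark}
We have not proved Theorem \ref{thm:main-2} for orbifolds or equivariantly. In those cases, outside the semi-positive chambers, our results are Theorem \ref{thm:exact} and Corollary \ref{cor:optimal}, which concern the $I$-function.
\end{remark}

\appendix
\section{Convergence estimates}\label{app}

\subsection{Incomplete Gamma functions}
Fix $K>0$. Let $n\ge1$, let $m\in\frac1\sm\bZ$ with $|m|\le Kn$, and let $|a|\le1/(2\sm)$. Put $\tilde g_R=a\,g_R(a-m)$ if $m\in\bZ_{\ge0}$, and $\tilde g_R=g_R(a-m)$ otherwise. In the applications $m=D_i(d)-l_i$, and $m\in\bZ_{\ge0}$ forces $i\in N_d$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item For fixed $z>0$ there is $C$ such that $|\tilde g_R|\le C^n\min(R,n)^{-m}$ for all $1\le R\le\infty$.
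\item For fixed $1\le R<\infty$ and $0<\epsilon<1$ there is $C$ such that $|\tilde g_R|\le C^ne^{\epsilon/z}$ for all $z>0$, and $|\tilde g_R-\tilde g_\infty|\le C^ne^{-(R-\epsilon)/z}$ whenever $n\le2/z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $L$ with $0<L\le R$,
\[
g_R(a-m)=\sum_{l\ge0}\frac{(-1/z)^l\,L^{a-m+l}}{l!\,(a-m+l)}+\int_L^Re^{-X/z}X^{a-m-1}dX .
\]
The series contributes at most $2\sm\,e^{L/z}L^{\Re a-m}$ to $|\tilde g_R|$.

For (1), take $L=\min(R,n)$. The series then satisfies the bound. The integral is present only if $L=n$, and the substitution $X=nY$ bounds it by
\[
n^{1-m}\int_1^\infty(e^{-Y/z}Y^K)^ndY\le C^nn^{-m}.
\]

For the first bound in (2), take $L=\epsilon$; the integral is at most $C^n$. For the second, $X\ge R$ and $n\le2/z$ imply $e^{-X/z}\le e^{-(R-\epsilon)/z}e^{-n\epsilon X/(2R)}$. So the integral from $R$ to $\infty$ is at most
\[
e^{-(R-\epsilon)/z}\int_R^\infty\bigl(e^{-\epsilon X/(2R)}X^K\bigr)^ndX\le C^ne^{-(R-\epsilon)/z}.\qedhere
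\]
\end{proof}

\subsection{The Birkhoff factorization}
We keep the notation of Section \ref{sec:big}. For $f\in\operatorname{End}(H)[z^{\pm1}][[q,y]]$, let $f_{n,m}$ be the sum of the operator norms of the coefficients of the monomials $q^\beta y^jz^m$ of level $n$. Let $\cG$ be the set of $f$ for which there is $C$ with
\[
f_{n,m}=0\ \text{ for }|m|>C(n+1),\qquad f_{n,m}\le C^{n+1}(n+1)^m .
\]
The inequality $((n+1)/(n'+1))^{n'+1}\le e^{n+1}$ shows that $\cG$ is a ring.

Put $\deg z=1$, $\deg q^\beta=\kappa(\beta)$ and $\deg y_b=1-\deg\phi_b$. Then $M$ is homogeneous. So are $\sJ$ and $U$, because the factorization \eqref{eqn:birkhoff} is unique. The first condition in the definition of $\cG$ therefore holds for all the series below.

\begin{lemma}\label{lem:birkhoff}
The series $M$, $U$ and $\sJ=\sJ(\tau(q,y),z)$ belong to $\cG$, and \eqref{eqn:Jbound} holds.
\end{lemma}

\begin{proof}
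The contribution of $(d,j)$ to an entry of $M$ is a multiple of $z^m$, where $m=\deg(Q_bQ^j)-|j|-\kappa(d)+O(1)$. At $z=1$, Stirling's formula gives on $\bB$
\[
|\Upsilon_d|\le C^{n+1}(n+1)^{-\kappa(d)},\qquad
\frac1{j!}\bigl|\widehat{Q_bQ^j}(a+D(d))\bigr|\le C^{n+1}(n+1)^{\deg(Q_bQ^j)-|j|}.
\]
So $M\in\cG$ by Lemma \ref{lem:bounded}. We multiply $M$ and $U$ on the right by the inverse of the unipotent matrix $U|_{q=y=0}$, and so assume that both equal $1$ at the origin.

For $f$ without negative powers of $z$, define the formal series
\[
\|f\|=\sum_{n,m}f_{n,m}(n+1)^{-m}\delta^n .
\]
Then $\|fg\|\ll\|f\|\,\|g\|$, where $\ll$ is coefficientwise inequality. A homogeneous such $f$ lies in $\cG$ if and only if $\|f\|$ has positive radius of convergence. If moreover $f=1$ at the origin, the geometric series shows that $f^{-1}\in\cG$.

By \eqref{eqn:qde}, the series $M(-z)^*M(z)=U(-z)^*U(z)$ lies in $\cG$ and has no negative powers of $z$. So it is invertible in $\cG$, and hence $M^{-1}\in\cG$.

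Let $\vartheta$ be the derivation that multiplies level $n$ by $n$, and let $p$ be the cup product with $\theta$. Since $p$ is nilpotent, we may choose the norm on $H$ so that $\|p\|\le1/8$. By \eqref{eqn:qde} and the divisor equation, $(z\vartheta+p)\sJ=\sJ\Theta'$ with $\Theta'$ independent of $z$. Therefore
\[
\Theta:=M^{-1}(z\vartheta+p)M=U^{-1}(z\vartheta U+\Theta'U)
\]
lies in $\cG$, has no negative powers of $z$, and equals $p$ at the origin.

Write $U=U_0(1+Y)$, so that $Y$ is divisible by $z$. Put $\Xi=U_0^{-1}\vartheta U_0$ and $\Theta_0=\Theta|_{z=0}=U_0^{-1}\Theta'U_0$. The last equation becomes
\[
z\Xi+z\vartheta Y=-z\Xi Y+[Y,\Theta_0]+(1+Y)(\Theta-\Theta_0).
\]
Let $u=\|z\Xi\|+\|Y\|$ and $c=\|\Theta-p\|$. Neither has a constant term, and $c$ converges. The two terms on the left involve different powers of $z$, and $n/(n+1)\ge1/2$ for $n\ge1$. Hence $u/2\ll u^2+2(\tfrac18+c)u+(1+u)c$, that is,
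\[
u\ll4u^2+12cu+4c .
\]
By induction on the level, $u$ is dominated by the solution of the corresponding equation that vanishes at $\delta=0$. That solution converges by the implicit function theorem. Since $\vartheta U_0=U_0\Xi$, we also have
\[
\|U_0\|\ll\exp\Bigl(\sum_{n\ge1}\Xi_{n,0}\,\delta^n/n\Bigr).
\]
Thus $U$, $U^{-1}$ and $\sJ=MU^{-1}$ lie in $\cG$.

Finally, $\sJ$ has no positive powers of $z$, and for $0\le m\le C(n+1)$,
\[
((n+1)|z|)^{-m}\le\frac{m!}{(\epsilon(n+1))^m}\,e^{\epsilon/|z|}\le(C/\epsilon)^me^{\epsilon/|z|}.
\]
This gives \eqref{eqn:Jbound}.
\end{proof}

\end{document}
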